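\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{sat}{Theorem}[section]
\newtheorem{lem}[sat]{Lemma}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CP}{\mathcal P}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\FM}{\mathfrak m}
\newcommand{\Th}{\mathfrak m_{\mathrm{Thu}}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[]{A short proof that the geodesics of given type equidistribute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erlandsson and Souto showed that the closed geodesics of a fixed type in a closed negatively curved surface equidistribute in the unit tangent bundle, and that the limit does not depend on the type. Their argument rests on Mirzakhani's curve counting theorem. We give a short proof which assumes no result on the growth or distribution of mapping class group orbits of curves. Its only deep input is Masur's work from the 1980s on the Thurston measure. The main step is to record the twisting of a mapping class about a pants decomposition as the weights of a simple multicurve.
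\end{abstract}

\maketitle

\section{}

Fix a negatively curved Riemannian metric on a closed, connected, orientable surface $S$ of genus $g$. Arc length along a primitive oriented closed geodesic $\gamma$ defines a measure $\vec\gamma$ on $T^1S$, whose total mass $\Vert\vec\gamma\Vert$ is the length $\ell(\gamma)$. By a theorem of Bowen \cite{Bowen}, the normalized sum of these measures over all $\gamma$ of length at most $L$ tends to the measure of maximal entropy.

The picture changes if the sum is restricted to one \emph{type}, that is, to the geodesics whose unoriented free homotopy class is the image of that of a given $\gamma_0$ under some homeomorphism of $S$. Write $\CP_L(\gamma_0)$ for the set of primitive oriented closed geodesics of type $\gamma_0$ and length at most $L$, and put
$$m_L^{\gamma_0}=\sum_{\gamma\in\CP_L(\gamma_0)}\vec\gamma .$$
The purpose of this note is to give a simpler proof of the main theorem of Erlandsson and Souto in \cite{ES-dist}:

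\begin{sat}\label{main}
There is a probability measure $\FM^S$ on $T^1S$, preserved by the geodesic flow and by the flip $v\mapsto-v$, such that
$$\frac{m_L^{\gamma_0}}{\Vert m_L^{\gamma_0}\Vert}\longrightarrow\FM^S\qquad\text{as }L\to\infty$$
in the weak-* topology, whichever primitive closed geodesic $\gamma_0$ is chosen.
\end{sat}

For hyperbolic metrics this was already noted in the introduction of \cite{M2}, following an observation of Souto. The proof in \cite{ES-dist} quotes the measure version of Mirzakhani's counting theorem \cite{M1,M2,ES,book}. It says that for a multicurve $c$, simple or not, the measures
\begin{equation}\label{eq-nu}
\nu_L^c=\frac1{L^{6g-6}}\sum_{\gamma\text{ of type }c}\delta_{\gamma/L}
\end{equation}
on the space of currents converge to a positive multiple of the Thurston measure $\Th$. As remarked in \cite{ES-dist}, the following weaker statement \cite[Proposition 4.1]{ES} is enough.

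\begin{sat}\label{sub}
Let $c$ be a multicurve. Every sequence $L_n\to\infty$ has a subsequence along which $\nu^c_{L_n}$ converges to $a\cdot\Th$ for some $a>0$.
\end{sat}

The passage from Theorem \ref{sub} to Theorem \ref{main} takes a few lines, so all the difficulty lies in Theorem \ref{sub}. We know of two approaches to it. The original one \cite{ES} (see also \cite[Chapter 6]{book}) develops a theory of immersed train tracks, called radallas. One shows that most geodesics of a given type cross themselves only at small angles, resolves the crossings, and proves by a long normal form argument that the resolution is boundedly many-to-one. Masur's ergodicity theorem then identifies the limit. The second approach, due to Erlandsson and Mondello \cite{EM}, is short but has two heavy inputs. One is the classification of mapping class group invariant measures, which they extend from laminations \cite{LM,Ham} to currents. The other is Sapir's growth estimate \cite{Sapir}, which in turn uses lattice point counting in Teichm\"uller space \cite{ABEM}.

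We prove Theorem \ref{sub} directly, with none of these tools except Masur's theorem. Write a curve of type $c$ as $\gamma=\phi c$ with $\phi$ not too large, and fix a pants decomposition $P$. Weight each component of $\phi P$ by the number of times $\phi$ twists about it. The resulting simple multicurve $\mu(\gamma)$ almost determines $\phi$, and hence $\gamma$. We make no attempt to have it approximate $\gamma$. It is enough that their intersection number is at most linear in the length of $\gamma$, because it then disappears after rescaling, and a typical lamination is disjoint only from its own multiples. Reading the construction backwards shows that the limit is not zero.
\medskip

Sections \ref{sec2} and \ref{sec3} contain the background on currents, mapping classes and the Thurston measure. Section \ref{sec4} compares mapping classes with simple multicurves. Theorem \ref{sub} is proved in Section \ref{sec5} and Theorem \ref{main} in Section \ref{sec6}.

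\subsection*{Comments}

\subsubsection*{Inputs}
Besides basic facts on currents, mapping classes and the Thurston measure, we quote only the two results of Masur stated in Theorem \ref{masur}. One is the ergodicity theorem, which \cite{ES} also uses. The other comes from the earlier paper on which the ergodicity theorem builds.

\subsubsection*{Sources}
The strategy of comparing with integral simple multicurves and then invoking ergodicity is Mirzakhani's \cite{M1}, and was carried over to non-simple curves in \cite{ES}. A form of Lemma \ref{short} appears, with a different proof, in \cite[Section 2]{Sapir}. The trade-off between twisting and the lengths of pants curves is used for counting in \cite[Lemma 5.1]{M2} and \cite[Section 3]{RS}. The treatment of the stabilizer of $c$ in Section \ref{sec5} is a coarse version of an argument in \cite{ES-all}, and Section \ref{sec6} is the computation of \cite{ES-dist}. Averaging over dilations, and identifying a limit through its intersection with a uniquely ergodic lamination, are standard devices. What we have not seen elsewhere is the use of the map $\mu$ together with these two devices to identify the limit measures.

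\subsubsection*{Scope}
We do not show that the constant $a$ in Theorem \ref{sub} is independent of the subsequence, so we do not recover Mirzakhani's asymptotics. This constant cancels in Theorem \ref{main}. As in the statement of that theorem in \cite{ES-dist}, the surface is closed throughout.

\section{}\label{sec2}

We begin with currents and mapping classes. A \emph{curve} is an unoriented primitive closed geodesic, and a \emph{multicurve} is a non-empty finite sum of distinct curves. A multicurve is \emph{simple} if its components are simple and pairwise disjoint. Let $G$ be the group of isotopy classes of all homeomorphisms of $S$, so that the multicurves of type $c$ form the orbit $Gc$. Put $d=6g-6$. The letter $C$ denotes a positive constant which may change from one occurrence to the next. It depends only on $S$, on the multicurve $c$ under discussion, and on choices made once and for all.

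Let $\CC$ be the cone of finite Borel measures on $T^1S$ that are invariant under the flow and the flip, with the weak-* topology. The total mass $\ell:\CC\to\BR_{\ge0}$ is continuous and proper, and $\CC$ is locally compact, separable and metrizable. We identify a curve $\gamma$ with the average of the measures $\vec\gamma$ given by its two orientations, so $\ell(\gamma)$ is still its length. The cone $\CC$ is Bonahon's space of \emph{currents}, and it has the following properties \cite{Bon1,Bon2,book}.
\begin{itemize}
\item The action of $G$ on curves extends to an action on $\CC$ by linear homeomorphisms.
\item The geometric intersection number extends to a continuous, symmetric, bilinear and $G$-invariant form $\iota:\CC\times\CC\to\BR_{\ge0}$. One has $\iota(\xi,\eta)=0$ exactly when no geodesic in the support of $\xi$ transversally crosses one in the support of $\eta$.
\item The measured laminations form the closed subset $\ML=\{\lambda:\iota(\lambda,\lambda)=0\}$.
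\end{itemize}

Fix a sum $\sigma$ of two simple curves which together cut $S$ into discs. Every complete geodesic crosses $\sigma$, so compactness of $\{\ell=1\}$ gives
\begin{equation}\label{eq-compare}
\iota(\xi,\eta)\le C\,\ell(\xi)\,\ell(\eta)\qquad\text{and}\qquad\ell(\eta)\le C\,\iota(\eta,\sigma)
\end{equation}
for all $\xi,\eta\in\CC$. We measure the size of $\phi\in G$ by
$$|\phi|=\iota(\phi\sigma,\sigma)=\iota(\sigma,\phi^{-1}\sigma).$$
Since $\iota(\phi\xi,\sigma)=\iota(\xi,\phi^{-1}\sigma)$, it follows from \eqref{eq-compare} that
\begin{equation}\label{eq-lip}
\ell(\phi\xi)\le C\,|\phi|\,\ell(\xi)\qquad\text{for all }\phi\in G,\ \xi\in\CC.
\end{equation}

We need four textbook facts about $G$, for which see \cite[Chapters 1--3]{FM}.
\begin{itemize}
\item The stabilizer of $\sigma$ is finite. Hence only finitely many $\phi$ have $|\phi|$ below a given bound.
\item There are finitely many orbits of simple multicurves.
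\item If $\alpha=\sum_{j=1}^k\alpha_j$ is a simple multicurve, then the products of Dehn twists $T_\alpha^n=\prod_jT_{\alpha_j}^{n_j}$, $n\in\BZ^k$, are pairwise distinct. If $\alpha$ is a pants decomposition, they form a subgroup of finite index in its stabilizer.
\item If the $n_j$ all have the same sign and $\beta,\beta'$ are simple curves, then
\begin{equation}\label{eq-twist}
\Big|\,\iota(T_\alpha^n\beta,\beta')-\sum_j|n_j|\,\iota(\beta,\alpha_j)\,\iota(\alpha_j,\beta')\Big|\le\iota(\beta,\beta').
\end{equation}
This is \cite[Proposition 3.4]{FM}. By bilinearity it also holds when $\beta$ and $\beta'$ are sums of simple curves.
\end{itemize}

\section{}\label{sec3}

Let $\ML_\BZ$ be the set of simple multicurves with positive integral weights. These are the lattice points of the standard charts on $\ML$, and the \emph{Thurston measure} is the corresponding Lebesgue measure \cite{M1,book}:
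\begin{equation}\label{eq-thurston}
\Th=\lim_{L\to\infty}\FM_L,\qquad\text{where }\ \FM_L=\frac1{L^d}\sum_{\mu\in\ML_\BZ}\delta_{\mu/L}.
\end{equation}
Here and below, convergence of Radon measures is tested on compactly supported continuous functions. The measure $\Th$ is a non-zero $G$-invariant Radon measure on $\CC$. It is supported on $\ML$ and satisfies $\Th(sA)=s^d\,\Th(A)$ for $s>0$.

Call a measured lamination \emph{generic} if its support cuts $S$ into ideal triangles and carries only one transverse measure up to scale.

\begin{sat}[Masur \cite{Masur1,Masur2}]\label{masur}
With respect to $\Th$, almost every measured lamination is generic, and the action of $G$ is ergodic.
\end{sat}

A complete geodesic which crosses no leaf of a generic $\lambda$ is itself a leaf. Therefore
\begin{equation}\label{eq-generic}
\lambda\text{ generic},\ \ \xi\in\CC,\ \ \iota(\lambda,\xi)=0\quad\Longrightarrow\quad\xi\in\BR_{\ge0}\cdot\lambda.
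\end{equation}
In particular $\iota(\lambda,c)>0$ for every multicurve $c$.

We will use ergodicity in the following form. By a \emph{cone} we mean a Borel subset of $\CC$ that is invariant under multiplication by positive scalars.

\begin{lem}\label{cones}
Let $\nu$ be a $G$-invariant Radon measure on $\CC$ which vanishes on every $\Th$-null cone. Then $\nu=a\cdot\Th$ for some $a\ge0$.
\end{lem}

\begin{proof}
For $\epsilon>0$ consider the $G$-invariant Radon measure
$$\nu_\epsilon(A)=\frac1\epsilon\int_1^{1+\epsilon}\nu(sA)\,ds.$$
Suppose that $\Th(A)=0$, and put $u(x)=\int_0^\infty\mathbf 1_A(x/s)\,ds$. By Fubini, $\int u\,d\Th=\int_0^\infty\Th(sA)\,ds=0$. Since $u(tx)=t\,u(x)$ for $t>0$, the set $\{u>0\}$ is a $\Th$-null cone. Thus $\int_0^\infty\nu(sA)\,ds=\int u\,d\nu=0$, and so $\nu_\epsilon(A)=0$.

Hence $\nu_\epsilon$ is absolutely continuous with respect to $\Th$. Its density is $G$-invariant, and therefore constant by ergodicity. The lemma follows because $\nu_\epsilon\to\nu$ as $\epsilon\to0$.
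\end{proof}

\section{}\label{sec4}

This section contains all the topology in the proof. The first lemma says that a multicurve of type $c$ can be reached from $c$ by a mapping class whose size is at most proportional to its length.

\begin{lem}\label{short}
Let $c$ be a multicurve. Every $\gamma\in Gc$ can be written as $\gamma=\phi c$ with $|\phi|\le C\,\ell(\gamma)$.
\end{lem}

\begin{proof}
The union $\gamma\cup\sigma$ is a connected graph containing $\sigma$, so its faces are open discs. Erase edges not contained in $\gamma$, one at a time and for as long as possible, according to the following rule. An edge may be erased if it has different faces on its two sides, or if it ends in a vertex of valence one, which is then erased with it. The faces remain discs. After forgetting the vertices of valence two we obtain a graph $X\supset\gamma$, with all valences at least three and of total length at most $\ell(\gamma)+\ell(\sigma)\le C\,\ell(\gamma)$.

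Each edge of $X$ outside $\gamma$ has the same face on both sides, so the number $F$ of faces is the number of components of $S\setminus\gamma$. This number is bounded in terms of $c$, because $\gamma$ has as many components as $c$ and at most $\iota(\gamma,\gamma)=\iota(c,c)$ pairs of crossing branches. By Euler's formula, $X$ has at most $3(F+2g-2)$ edges. Moreover, $\gamma$ is a system of closed edge paths in $X$ which uses each edge at most once. So, up to homeomorphisms of $S$, only finitely many pairs $(X,\gamma)$ occur.

For each possibility choose a representative $(X',\gamma')$, an element $\phi'\in G$ with $\phi'c=\gamma'$, and closed edge paths in $X'$ homotopic to the two components of $\phi'\sigma$. All these paths together consist of at most $C$ edges. If a homeomorphism $h$ takes $(X',\gamma')$ to $(X,\gamma)$, then $\phi=h\phi'$ satisfies $\phi c=\gamma$, and $\phi\sigma$ is represented by paths consisting of at most $C$ edges of $X$. Thus $|\phi|\le C\,\ell(\phi\sigma)\le C\,\ell(\gamma)$.
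\end{proof}

Fix a finite set $\CF$ containing exactly one simple multicurve from each orbit. Applying Lemma \ref{short} to the members of $\CF$, we choose for every simple multicurve $\alpha$ an element $\psi_\alpha\in G$ with
\begin{equation}\label{eq-psi}
\psi_\alpha^{-1}\alpha\in\CF\qquad\text{and}\qquad|\psi_\alpha|\le C\,\ell(\alpha).
\end{equation}
The next two lemmas both concern the products $T_\alpha^n\psi_\alpha$. In the first we turn weights into twists.

\begin{lem}\label{many}
For large $L$ there are at least $L^d/C$ elements $\phi\in G$ with $|\phi|\le L$.
\end{lem}

\begin{proof}
To $\mu=\sum_j n_j\alpha_j\in\ML_\BZ$ associate $\phi=T_\alpha^n\psi_\alpha$, where $\alpha=\sum_j\alpha_j$. We have $\iota(\psi_\alpha\sigma,\alpha_j)\le\iota(\sigma,\psi_\alpha^{-1}\alpha)\le C$, so \eqref{eq-twist} and \eqref{eq-psi} give
$$|\phi|\le|\psi_\alpha|+C\sum_jn_j\,\iota(\alpha_j,\sigma)\le C\,\ell(\mu).$$
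Given $\phi$, there are at most $\#\CF$ possibilities for $\alpha$, because $\phi^{-1}\alpha\in\CF$. Once $\alpha$ is known, $T_\alpha^n=\phi\psi_\alpha^{-1}$ determines $n$. So $\mu\mapsto\phi$ is at most $\#\CF$-to-one, and the claim follows from \eqref{eq-thurston}.
\end{proof}

In the second we turn twists into weights.

\begin{lem}\label{weights}
For every multicurve $c$ there is a map $\mu:Gc\to\ML_\BZ$ which is at most $C$-to-one and satisfies
$$\ell(\mu(\gamma))\le C\,\ell(\gamma)\qquad\text{and}\qquad\iota(\mu(\gamma),\gamma)\le C\,\ell(\gamma).$$
\end{lem}

\begin{proof}
Fix a pants decomposition $P=\sum_jP_j$ in $\CF$, and simple curves $\beta_j$ such that $\beta_j$ crosses $P_j$ and no other component of $P$. Fix also a finite set $R$ such that every element of the stabilizer of $P$ has the form $T_P^nr$ with $r\in R$.

Given $\gamma$, choose $\phi$ as in Lemma \ref{short} and let $\alpha=\phi P$. Then $\psi_\alpha P=\alpha$, and we number the components of $\alpha$ by $\alpha_j=\psi_\alpha P_j$. As $\psi_\alpha^{-1}\phi$ stabilizes $P$, we can write
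$$\phi=T_\alpha^n\,\psi_\alpha\,r\qquad\text{with }n\in\BZ^{3g-3},\ r\in R.$$
Define
$$\mu(\gamma)=\sum_j\big(|n_j|+1\big)\,\alpha_j.$$
This determines $\alpha$, and it determines $n$ up to signs. Hence it leaves at most $2^{3g-3}\cdot\#R$ possibilities for $\phi$, and so for $\gamma=\phi c$.

By \eqref{eq-psi} and \eqref{eq-lip} we have $|\psi_\alpha|\le C\,\ell(\alpha)\le C\,|\phi|\le C\,\ell(\gamma)$. The curve $\psi_\alpha\beta_j$ crosses $\alpha_j$ and no other component of $\alpha$, so
$$T_{\alpha_j}^{n_j}\psi_\alpha\beta_j=T_\alpha^n\psi_\alpha\beta_j=\phi r^{-1}\beta_j.$$
Applying \eqref{eq-twist} to this single twist, and then \eqref{eq-compare} and \eqref{eq-lip}, we get
$$|n_j|\,\iota(\alpha_j,\sigma)\le\iota(\phi r^{-1}\beta_j,\sigma)+\iota(\psi_\alpha\beta_j,\sigma)\le C\big(|\phi|+|\psi_\alpha|\big)\le C\,\ell(\gamma).$$
Together with $\ell(\alpha)\le C\,\ell(\gamma)$ this yields $\ell(\mu(\gamma))\le C\,\ell(\gamma)$. Finally, $\iota(\alpha,\gamma)=\iota(P,c)$, and the lengths of curves are bounded away from zero. Therefore
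\[
\iota(\mu(\gamma),\gamma)\le\iota(P,c)\sum_j\big(|n_j|+1\big)\le C\,\ell(\mu(\gamma))\le C\,\ell(\gamma).\qedhere
\]
\end{proof}

\section{}\label{sec5}

We now turn to the measures $\nu_L^c$ of \eqref{eq-nu}, at first allowing the limit to be zero.

\begin{lem}\label{limit}
Let $c$ be a multicurve. Every sequence $L_n\to\infty$ has a subsequence along which $\nu_{L_n}^c$ converges to $a\cdot\Th$ for some $a\ge0$.
\end{lem}

\begin{proof}
With $\mu$ and $C$ as in Lemma \ref{weights}, consider the measures
$$\pi_L=\frac1{L^d}\sum_{\gamma\in Gc}\delta_{(\gamma/L,\ \mu(\gamma)/L)}$$
on the closed set $W=\{(x,y)\in\CC\times\CC:\ell(y)\le C\,\ell(x)\}$. The first marginal of $\pi_L$ is $\nu_L^c$, and the second is at most $C\,\FM_L$. On the support of $\pi_L$ we have $\iota(x,y)\le C\,\ell(x)/L$.

The compact sets $W\cap\{\ell(x)\le t\}$ exhaust $W$. Their $\pi_L$-mass is at most $C\,\FM_L(\{\ell\le Ct\})$, which stays bounded as $L\to\infty$. So, after passing to a subsequence, $\pi_{L_n}$ converges to a Radon measure $\pi$ on $W$. Since $(x,y)\mapsto x$ is proper on $W$, the measures $\nu_{L_n}^c$ converge to the first marginal $\nu$ of $\pi$. In particular $\nu$ is a $G$-invariant Radon measure.

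By continuity of $\iota$ we have $\iota(x,y)=0$ on the support of $\pi$. Also, the second marginal of $\pi$ is at most $C\,\Th$, because for compactly supported continuous $f\ge0$ on $\CC$ we have
$$\int f(y)\,d\pi\le\liminf_n\int f(y)\,d\pi_{L_n}\le C\int f\,d\Th.$$
Thus, for $\pi$-almost every $(x,y)$, the current $y$ is a generic lamination, and $x$ is a multiple of $y$ by \eqref{eq-generic}. The multiple is positive since $0<\ell(y)\le C\,\ell(x)$. It follows that every cone $N$ satisfies
$$\nu(N)=\pi(\{x\in N\})=\pi(\{y\in N\})\le C\,\Th(N),$$
and Lemma \ref{cones} applies.
\end{proof}

It remains to exclude $a=0$.

\begin{named}{Theorem \ref{sub}}
Let $c$ be a multicurve. Every sequence $L_n\to\infty$ has a subsequence along which $\nu^c_{L_n}$ converges to $a\cdot\Th$ for some $a>0$.
\end{named}

\begin{proof}
By Lemma \ref{limit}, applied to $c$ and to $\sigma$, we may assume that $\nu_{L_n}^c\to a\cdot\Th$ and $\nu_{L_n}^\sigma\to b\cdot\Th$. The stabilizer of $\sigma$ is finite, so Lemma \ref{many} bounds from below the mass that $\nu_{L_n}^\sigma$ gives to the compact set $\{\iota(\cdot,\sigma)\le1\}$. Hence $b>0$.

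Choose a generic $\lambda$ in the support of $\Th$. By \eqref{eq-generic} we have $\iota(\lambda+c,\xi)>0$ for every non-zero current $\xi$. Since $\{\iota(\cdot,\sigma)=1\}$ is compact, there is a relatively compact open neighborhood $U$ of $\lambda$ such that
\begin{equation}\label{eq-fill}
\iota(\xi,\sigma)\le C\,\iota(\eta+c,\xi)\qquad\text{for all }\eta\in U,\ \xi\in\CC.
\end{equation}
The sets $E_L=\{\phi\in G:\phi^{-1}\sigma/L\in U\}$ satisfy
$$\liminf_n\frac{\#E_{L_n}}{L_n^d}\ge\liminf_n\nu_{L_n}^\sigma(U)\ge b\cdot\Th(U)>0.$$
Every $\phi\in E_L$ has $|\phi|\le CL$, and hence $\ell(\phi c)\le CL$ by \eqref{eq-lip}.

Suppose now that $\phi$ and $\phi h$ both lie in $E_L$ and that $hc=c$. Taking $\eta=\phi^{-1}\sigma/L$ and $\xi=h\sigma$ in \eqref{eq-fill} gives
$$|h|\le C\Big(\frac{|\phi h|}L+\iota(c,\sigma)\Big)\le C.$$
So $h$ lies in a finite set which does not depend on $L$ or $\phi$. In other words, $\phi\mapsto\phi c$ is at most $C$-to-one on $E_L$. The mass that $\nu_{L_n}^c$ gives to the compact set $\{\ell\le C\}$ is therefore bounded away from zero for large $n$, and so $a>0$.
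\end{proof}

\section{}\label{sec6}

All that remains is to take barycenters.

\begin{proof}[Proof of Theorem \ref{main}]
For $f\in C^0(T^1S)$, the function $\widehat f(\eta)=\int f\,d\eta$ is continuous and linear on $\CC$, and $\widehat 1=\ell$. Let $B$ be the compact set $\{\ell\le1\}$, and define $\FM^S$ by
$$\int_{T^1S}f\,d\FM^S=\frac{\int_B\widehat f\,d\Th}{\int_B\ell\,d\Th}.$$
This is a probability measure, and its definition does not involve $\gamma_0$. It is an average of currents, so it is invariant under the flow and the flip.

Each curve has two orientations, and therefore
$$\int_{T^1S}f\,dm_L^{\gamma_0}=2\sum_{\gamma\in G\gamma_0,\ \ell(\gamma)\le L}\widehat f(\gamma)=2L^{d+1}\int_B\widehat f\,d\nu_L^{\gamma_0}.$$
Given a sequence $L_n\to\infty$, use Theorem \ref{sub} to pass to a subsequence with $\nu_{L_n}^{\gamma_0}\to a\cdot\Th$ and $a>0$. By homogeneity $\Th(\{\ell=1\})=0$, so the integrals over $B$ converge:
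$$\frac1{\Vert m_{L_n}^{\gamma_0}\Vert}\int_{T^1S}f\,dm_{L_n}^{\gamma_0}
=\frac{\int_B\widehat f\,d\nu_{L_n}^{\gamma_0}}{\int_B\ell\,d\nu_{L_n}^{\gamma_0}}
\longrightarrow\frac{a\int_B\widehat f\,d\Th}{a\int_B\ell\,d\Th}=\int_{T^1S}f\,d\FM^S.$$
Every sequence has a subsequence with this same limit, and the theorem follows.
\end{proof}

\end{document}
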